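# Negative powers of operators with spectrum in Cantor sets: the exact growth threshold and the Pisot dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_\xi$ be the symmetric Cantor set of ratio $\xi$ on the unit circle. Let $d$ be its dimension and put $b=(1-d)/(2-d)$. We consider Banach space operators $T$ with spectrum in $E_\xi$ such that $\|T^n\|=O(n^s)$ and $\log\|T^{-n}\|=o(n^b)$. We prove that these conditions force $\|T^{-n}\|=O(n^s)$ if and only if $1/\xi$ is a Pisot number, and that $o(n^b)$ cannot be replaced by $\varepsilon n^b$. Zarrabi proved the implication for integer $1/\xi$, assuming $\log\|T^{-n}\|=O(n^\beta)$ with $\beta<b$. For Salem numbers we show that at most a power of $\log n$ is lost. For every $\xi$ we reduce the known loss $n^{1/2+\varepsilon}$ to $n^{d/2}$ or less. We also prove weighted spectral synthesis for all Pisot ratios, up to the exact threshold.

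## 1. Introduction

Operators are bounded and act on nonzero complex Banach spaces. Fix $0<\xi<1/2$ and put

$$\theta=\frac1\xi,\qquad C_\xi=\Big\{(\theta-1)\sum_{j\ge1}\epsilon_j\theta^{-j}:\epsilon_j\in\{0,1\}\Big\},\qquad E_\xi=\{e^{2\pi ix}:x\in C_\xi\},$$

$$d=\frac{\log2}{\log\theta},\qquad b=\frac{1-d}{2-d}=\frac{\log\theta-\log2}{2\log\theta-\log2}.$$

An algebraic integer $\theta>1$ is a *Pisot number* if its other conjugates lie in the open unit disc $\mathbb D$. It is a *Salem number* if they lie in $\overline{\mathbb D}$ and at least one lies on the unit circle $\mathbb T$.

### Previous results

Suppose that $\sigma(T)\subset E_\xi$, that $\|T^n\|=O(n^s)$, and that $\|T^{-n}\|=O(e^{n^\beta})$ for some $\beta<b$.

* If $\theta$ is an integer, then $\|T^{-n}\|=O(n^s)$. This is due to Esterle [Es1] for $s=0$, and is the main theorem of Zarrabi [Za] for general $s$.
* For arbitrary $\xi$, Agrafeuil [Ag] proved $\|T^{-n}\|=O(n^{s+1/2+\varepsilon})$. Agrafeuil and Kellay [AK] proved a related theorem, with the same loss, for Hölder interpolation sets.
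* If $T$ is a Hilbert space contraction, then $T$ is unitary [Es1].

Esterle, Rajoelina and Zarrabi [ERZ] constructed a contraction with spectrum in $E_\xi$ whose negative powers are unbounded and satisfy $\log\|T^{-n}\|=O(n^b)$. For integer $s$ and non-Pisot $\theta$, Zarrabi [Za] showed that the conclusion $O(n^s)$ can fail. He used his earlier theorem, recalled in [Za], that $E_\xi$ is an interpolating set of integer order $s$ for the analytic weighted Wiener algebra exactly when $\theta$ is a Pisot number.

Spectral synthesis for $E_\xi$ in the Wiener algebra is due to Herz [He] for integer $\theta$ and to Meyer [Me] for Pisot $\theta$. Weighted versions for integer $\theta$ and $\beta<b$ are in [Es1] and [Za].

More recent work treats contractions with more general spectra, under a condition $\|T^{-n}\|=O(u_n)$ for some sequence $u_n\to\infty$ depending on the set. Esterle [Es2] treats Banach spaces and strong $AA^+$ sets. Ransford [Ra] and Verreault [Ve] treat Hilbert spaces and all closed null sets. Those theorems do not identify the critical rate for $E_\xi$.

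### New results

A *gauge* is a nondecreasing function $\varphi:\{1,2,\dots\}\to(0,\infty)$ such that $\varphi(n)/n^c$ is nonincreasing for some $c\in(0,1)$.

**Theorem A.** *Let $s\ge0$ be real and let $\varphi$ be a gauge with $e^{\varphi(n)}/n^s\to\infty$. The following are equivalent.*

1. *Every operator $T$ with $\sigma(T)\subset E_\xi$, $\|T^n\|=O(n^s)$ and $\|T^{-n}\|=O(e^{\varphi(n)})$ satisfies $\|T^{-n}\|=O(n^s)$.*
2. *$\theta$ is a Pisot number and $\liminf_{n\to\infty}\varphi(n)/n^b=0$.*

This follows from two more precise theorems.

**Theorem B.** *Suppose that $\sigma(T)\subset E_\xi$, that $\|T^n\|=O(n^s)$ for some $s\ge0$, and that*

$$\|T^{-n}\|=O(e^{\varphi(n)})\quad\text{for a gauge }\varphi\text{ with }\liminf\varphi(n)/n^b=0.\tag{H}$$

*Condition (H) holds, in particular, if $\log\|T^{-n}\|=o(n^b)$.*

**(a)** *If $\theta$ is a Pisot number, then $\|T^{-n}\|=O(n^s)$. More precisely, let $w$ be nondecreasing, with $w(2n)\le Aw(n)$ and $\|T^n\|\le w(n)$ for all $n\ge0$. Then $\|T^{-n}\|\le Cw(n)$ for all $n\ge0$, where $C$ depends only on $\xi$ and $A$.*

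**(b)** *If $\theta$ is a Salem number, then $\|T^{-n}\|=O(n^s(\log n)^\kappa)$ for some $\kappa=\kappa(\xi,s)$.*

**(c)** *For every $\xi$ and every integer $p$ with $1\le p<\theta-1$,*

$$\|T^{-n}\|=O\Big(n^{\,s+\frac{\log(p+1)}{2p\log\theta}}\Big).$$

*In particular, $\|T^{-n}\|=O(n^{s+d/2})$ for every $\xi$.*

**(d)** *If $T$ acts on a Hilbert space, then $\|T^{-n}\|=O(n^{2s})$ for every $\xi$. If moreover $s=0$, then $T$ is similar to a unitary operator.*

**Theorem C.**

**(a)** *For every $\xi$ and every $\varepsilon>0$ there is a Hilbert space contraction $T$ with $\sigma(T)=E_\xi$, $\|T^{-n}\|=O(e^{\varepsilon n^b})$ and $\liminf n^{-b}\log\|T^{-n}\|>0$.*

**(b)** *Suppose that $\theta$ is not a Pisot number. For every real $s\ge0$ and every positive sequence $u_n\to\infty$ there is an operator $T$ with $\sigma(T)\subset E_\xi$ and*

$$\|T^n\|=O(n^s),\qquad \|T^{-n}\|=O(n^su_n),\qquad \|T^{-n}\|/n^s\to\infty.$$

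The example in C(a) is that of [ERZ], with a measure of small mass. Part (b) extends Zarrabi's counterexample to real $s$ and to arbitrarily slow growth.

In Theorem A, (2) implies (1) by B(a). If $\liminf\varphi(n)/n^b>0$, then (1) fails by C(a). If $\theta$ is not a Pisot number, then (1) fails by C(b) with $u_n=e^{\varphi(n)}/n^s$.

For a submultiplicative weight $\omega\ge1$ on $\mathbb Z$, let $A_\omega$ be the algebra of continuous functions on $\mathbb T$ with $\sum|\hat f(k)|\omega(k)<\infty$. Let $I_\omega(E)$ be the ideal of functions vanishing on $E$. Let $J_\omega(E)$ be the closure of the ideal of functions vanishing near $E$.

**Theorem D.** *Let $s\ge0$. Suppose that $\omega(k)\ge c_0(1+|k|)^s$ on $\mathbb Z$ for some $c_0>0$. Suppose also that, as $n\to+\infty$, $\omega(n)=O(n^s)$ and $\omega(-n)=O(e^{\varphi(n)})$ for a gauge $\varphi$.*

**(a)** *If $\theta$ is a Pisot number and $\liminf\varphi(n)/n^b=0$, then $I_\omega(E_\xi)=J_\omega(E_\xi)$.*

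**(b)** *For any $\xi$, if $\liminf n^{-b}\log\omega(-n)>0$, then $I_\omega(E_\xi)\ne J_\omega(E_\xi)$.*

We do not claim that the bounds in B(b), B(c), or B(d) for $s>0$ are optimal.

The proof in [Za] uses an outer function of modulus at most $\exp(-\operatorname{dist}(z,E_\xi)^{-\delta})$, which forces $\delta<1-d$. It also uses the invariance of $E_{1/q}$ under $z\mapsto z^q$. We replace the first tool by a maximum principle for the resolvent (§3), which reaches the endpoint and gives some polynomial bound. We replace the second by approximate recurrences, which improve any polynomial bound to the right one (§4).

## 2. Preliminaries

We write $m$ for normalized Lebesgue measure on $\mathbb T$ and $P[\cdot]$ for the Poisson integral. For a nonempty closed set $E\subset\mathbb T$, put

$$\delta(z)=\operatorname{dist}(z,E),\qquad E(t)=\{\zeta\in\mathbb T:\delta(\zeta)\le t\}.$$

The set $E_\xi$ is covered by $2^N$ arcs of length $2\pi\theta^{-N}$, so $m(E_\xi(t))\le Ct^{1-d}$. Constants may change from line to line. On $\mathbb R^D$ we use the Fourier transform $\hat\psi(\ell)=\int\psi(\mathbf y)e^{-2\pi i\ell\cdot\mathbf y}d\mathbf y$.

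The *moments* of a distribution $S$ on $\mathbb T$ are $a_k=S(z^k)$, $k\in\mathbb Z$. They grow at most polynomially.

**Lemma 2.1.** *Let $\sigma(T)\subset E$. If $\sum|\hat f(k)|\|T^k\|<\infty$ and $f$ vanishes near $E$, then $f(T):=\sum\hat f(k)T^k=0$. Consequently, if $\|T^k\|$ grows at most polynomially as $|k|\to\infty$, then for every vector $x$ and functional $x^*$ the numbers $x^*(T^kx)$ are the moments of a distribution supported in $E$.*

*Proof.* Put $R(z)=(T-z)^{-1}$. For $0<r<1$,

$$\sum_k r^{|k|}\hat f(k)T^k=\int_{\mathbb T}f(\zeta)\big(r\zeta R(r\zeta)-(\zeta/r)R(\zeta/r)\big)\,dm(\zeta).$$

As $r\to1$, the bracket tends to $0$ uniformly on the support of $f$. ∎

**Lemma 2.2.** *Let $V,W:\{1,2,\dots\}\to[0,\infty)$. Suppose that $W$ grows at most polynomially and that $V(2n)\le AV(n)$. Suppose that for each integer $M\ge0$ there is a constant $C_M$ with*

$$W(n)\le C_MV(n)+\frac14\sum_{j\ge0}2^{-j(M+1)}W(2^jn)\qquad(n\ge1).\tag{2.1}$$

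*Then $W\le2C_MV$ whenever $2^M\ge A$.*

*Proof.* Let $2^M\ge A$ and put $B=\sup_{i\ge0}2^{-iM}W(2^in)$. Applying (2.1) at the points $2^in$ gives $B\le C_MV(n)+B/2$. Hence $W(n)\le B\le2C_MV(n)$, provided $B<\infty$.

For large $M$, the quantity $B$ is finite for all $n$. So $W$ is at most a constant multiple of $V$. It follows that $B$ is finite whenever $2^M\ge A$. ∎

**Lemma 2.3.** *Let $0<b<1$ and $\sigma(T)\subset\mathbb T$. Suppose that $\|T^n\|=O(n^s)$, that $\log\|T^{-n}\|=O(n^b)$, and that $\liminf n^{-b}\log\|T^{-n}\|=0$. Then (H) holds.*

*Proof.* Fix $c\in(b,1)$. The function

$$\varphi(n)=1+\sup_{k\ge1}\min\{1,(n/k)^c\}\log\|T^{-k}\|$$

is a gauge, and $\|T^{-n}\|\le e^{\varphi(n)}$. Let $L$ be a positive integer. For $k\le Ln$ we have $\|T^{-k}\|\le\|T^{-n}\|^L\|T^{Ln-k}\|$. Using the bound $O(k^b)$ for $k>Ln$, we obtain

$$\varphi(n)\le L\log\|T^{-n}\|+C\log(2Ln)+CL^{b-c}n^b.$$

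Thus $\liminf\varphi(n)/n^b\le CL^{b-c}$ for every $L$. ∎

## 3. Polynomial growth at the endpoint

**Theorem 3.1.** *Let $E\subset\mathbb T$ be closed, with $m(E(t))\le Ct^\alpha$ for some $\alpha\in(0,1]$. Suppose that $\sigma(T)\subset E$, that $\|T^n\|=O(n^s)$, and that (H) holds with $b=\alpha/(1+\alpha)$. Then $\|T^{-n}\|$ grows at most polynomially.*

For $E_\xi$ we take $\alpha=1-d$, which gives the value of $b$ in §1. We need a special case of the Levinson–Domar theorem [Do], which we prove by a standard argument.

**Lemma 3.2.** *Let $\gamma\ge1$. Let $u\ge0$ be continuous and subharmonic near a closed disc $\Delta$ with centre $z_0$ and radius $\rho$. Write $y=||z|-1|$. If $u(z)\le A(1+(\rho/y)^\gamma)$ on $\Delta\setminus\mathbb T$, then $u(z_0)\le C_\gamma A$.*

*Proof.* Put $p=1/(2\gamma)$. Each circle $|z|=r$ meets $\Delta$ in length at most $2\pi\rho$. Integration in polar coordinates therefore gives $\int_\Delta u^p\le CA^p\rho^2$.

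Assume $u(z_0)>0$. Let $z_1$ maximize $(\rho-|z-z_0|)^2u(z)^p$ on $\Delta$, and put $r=(\rho-|z_1-z_0|)/2$. Then $u\le4^{1/p}u(z_1)$ on the disc $|z-z_1|\le r$. The submean inequality gives

$$\pi r^2u(z_1)\le\big(4^{1/p}u(z_1)\big)^{1-p}\int_\Delta u^p.$$

Hence $\rho^2u(z_0)^p\le4r^2u(z_1)^p\le C_\gamma A^p\rho^2$. ∎

*Proof of Theorem 3.1.* Let $R(z)=(T-z)^{-1}$. The function $u=\log^+\|R\|$ is continuous and subharmonic on $\mathbb C\setminus E$. We may assume that the exponent $c$ of the gauge is at least $1/2$. Put $\gamma=c/(1-c)\ge1$ and $y=||z|-1|$.

*Step 1: a bound at each scale.* The Neumann series gives

$$u(z)\le C+(s+1)\log^+(1/y)\qquad(|z|>1).\tag{3.1}$$

For $|z|<1$ we have $R(z)=\sum_{k\ge1}z^{k-1}T^{-k}$, so

$$\|R(z)\|\le Cy^{-1}\exp\Big(\sup_{k\ge1}\big(\varphi(k)-ky/2\big)\Big).$$

Consider $n\ge1$ and numbers $\Phi,t$ such that

$$\Phi\ge\varphi(n),\qquad t=\Phi/n,\qquad\Phi\ge1+\log^+(1/t).\tag{3.2}$$

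With $x=k/n$, the gauge property gives

$$\varphi(k)-ky/2\le\Phi\Big(1+x^c-\frac{xy}{2t}\Big)\le\Phi\big(1+(2t/y)^\gamma\big).$$

Also $\log^+(1/y)\le\log^+(1/t)+(t/y)^\gamma$. Therefore $u\le C\Phi(1+(t/y)^\gamma)$ on $\mathbb C\setminus\mathbb T$. Lemma 3.2, with $\rho=\delta(z)/2$, yields

$$u(z)\le C\Phi\big(1+(t/\delta(z))^\gamma\big)\qquad(z\notin E).\tag{3.3}$$

The constant is independent of $n,\Phi,t$ satisfying (3.2). Taking $n=1$ and $\Phi=1+\varphi(1)$ shows in particular that $u\le C(1+\delta^{-\gamma})$.

*Step 2: a logarithmic bound on the circle.* Let $\zeta\in\mathbb T\setminus E$. Put $\rho=\delta(\zeta)/4\le1/2$ and $h=\rho^{1+\gamma}\le\rho/2$. The half-disc

$$\{\zeta(1+h-\lambda):|\lambda|<\rho,\ \operatorname{Re}\lambda>0\}$$

contains $\zeta$. On its closure $\delta\ge2\rho$, so $u\le C\rho^{-\gamma}$ there. On its diameter $|z|\ge1+h$, so (3.1) applies. Its circular side has harmonic measure $\frac4\pi\arctan(h/\rho)\le2\rho^\gamma$ at $\zeta$. Hence $u(\zeta)\le C+(s+1)\log(1/h)$. So there is a constant $K>0$ with

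$$u(\zeta)\le g(\zeta):=K\log\frac4{\delta(\zeta)}\qquad(\zeta\in\mathbb T\setminus E).\tag{3.4}$$

The hypothesis on $E$ implies $\delta^{-\alpha/2}\in L^1(m)$. In particular $g\in L^1(m)$.

*Step 3: $u\le P[g]$ in $\mathbb D$.* Fix $\varepsilon>0$. There are arbitrarily large $n$ for which (3.2) holds with $\Phi=\varepsilon n^b$ and $t=\varepsilon n^{b-1}$. For these values,

$$\Phi t^\alpha=\varepsilon^{1+\alpha}.$$

Let $z\in\mathbb D$ satisfy $\delta(z)=t$. Then $u(z)\le C\Phi$ by (3.3). Moreover, $E(3t)$ contains the arc $\{\zeta:|\zeta-z|\le2(1-|z|)\}$. So $P[1_{E(3t)}](z)$ is at least a positive absolute constant.

Consequently, for a constant $C'$ independent of $\varepsilon$ and $n$, the subharmonic function

$$u-P[g]-C'\Phi\,P[1_{E(3t)}]$$

has upper limit at most $0$ at every boundary point of $\{z\in\mathbb D:\delta(z)>t\}$. At boundary points on $\mathbb T$ this follows from (3.4) and the continuity of $g$ off $E$. By the maximum principle, for fixed $z\in\mathbb D$ and $t<\delta(z)$,

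$$u(z)-P[g](z)\le\frac{2C'\Phi\,m(E(3t))}{1-|z|}\le\frac{C\varepsilon^{1+\alpha}}{1-|z|}.$$

Letting $\varepsilon\to0$ proves the claim.

*Step 4.* By Step 3 and Jensen's inequality,

$$\|R(z)\|^{\alpha/(2K)}\le P\big[(4/\delta)^{\alpha/2}\big](z)\le\frac C{1-|z|}.$$

Cauchy's estimates on $|z|=1-1/n$ give $\|T^{-n}\|=O(n^{2K/\alpha})$. ∎

By Theorem 3.1 and Lemma 2.1, under the hypotheses of Theorem B each sequence $a_k=x^*(T^kx)$ is the moment sequence of a distribution supported in $E_\xi$. It remains to estimate such moments. By the uniform boundedness principle, an $O$-estimate valid for each pair $x,x^*$ gives the same estimate for $\|T^{-n}\|$.

## 4. Pisot numbers: no loss

For $\mathbf z\in\mathbb T^D$ and $\ell\in\mathbb Z^D$, write $\mathbf z^\ell=\prod z_i^{\ell_i}$. We identify $\mathbb T^D$ with $\mathbb R^D/\mathbb Z^D$ when convenient.

Say that a closed set $E\subset\mathbb T$ satisfies the *torus condition* if there are

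* a vector $v\in\mathbb R^D$ with rationally independent coordinates,
* a number $\theta>1$ and vectors $\mathbf n_N\in\mathbb Z^D$ with $\theta^{-N}\mathbf n_N\to v$,
* a closed set $K\subsetneq\mathbb T^D$,

such that every map $\pi_N(z)=(z^{n_{N,1}},\dots,z^{n_{N,D}})$ sends $E$ into $K$.

This is a variant of Piatetski-Shapiro's $H^{(D)}$ condition, which Salem and Zygmund used in the uniqueness problem (see [Sa]). It holds with $D=1$ for every closed $E\ne\mathbb T$ that is mapped into itself by $z\mapsto z^q$, $q\ge2$.

**Theorem 4.1.** *Let $E$ satisfy the torus condition, and let $a_k$ be the moments of a distribution $S$ supported in $E$. Let $w$ be nondecreasing, with $w(2n)\le Aw(n)$ and $|a_n|\le w(n)$ for $n\ge0$. Then $|a_{-n}|\le Cw(n)$ for $n\ge0$, where $C$ depends only on $E$ and $A$.*

*Proof.* Since $K\ne\mathbb T^D$, there is a real trigonometric polynomial $r$ with mean zero which is negative on $K$. Since $\ell\cdot v\ne0$ for $\ell\neq0$, we have $r=\operatorname{Re}G$, where

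$$G=2\sum_{\ell\cdot v>0}\hat r(\ell)\mathbf z^\ell.$$

For small $\eta>0$, the polynomial $Q=1+\eta G$ satisfies $|Q|<1$ on $K$.

There are $c_1>0$ and $N_0$ such that $\ell\cdot\mathbf n_N\ge c_1\theta^N$ for all $N\ge N_0$ and all frequencies $\ell$ of $G$. The same inequality then holds for the frequencies of $Q^\nu-1$, for every $\nu\ge1$. Given $n\ge1$, let $N\ge N_0$ be minimal with $c_1\theta^N\ge n$. Then $|\mathbf n_N|\le Ln$, where $L\ge1$ is independent of $n$ and $\nu$. Let $j(\ell)$ be the least integer with $2^{j(\ell)}\ge L(1+|\ell|)$.

Choose $\chi\in C^\infty(\mathbb T^D)$ equal to $1$ near $K$ and supported in $\{|Q|<1\}$. Then $\chi Q^\nu\to0$ in $C^\infty(\mathbb T^D)$ as $\nu\to\infty$. So, given $M$, we can fix $\nu$ such that $h=\chi Q^\nu$ satisfies

$$\sum_\ell|\hat h(\ell)|\,2^{j(\ell)(M+1)}\le\tfrac14.$$

Write $Q^\nu=1+\sum_{\ell\in\Sigma}c_\ell\mathbf z^\ell$, where $\Sigma$ is the finite set of frequencies of $Q^\nu-1$. The function $z^{-k}(Q^\nu-h)(\pi_N(z))$ vanishes near $E$, so $S$ annihilates it. This gives

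$$a_{-k}=-\sum_{\ell\in\Sigma}c_\ell\,a_{\ell\cdot\mathbf n_N-k}+\sum_{\ell\in\mathbb Z^D}\hat h(\ell)\,a_{\ell\cdot\mathbf n_N-k}.$$

For $1\le k\le n$, the indices in the first sum are nonnegative. In both sums the index has modulus at most $2^{j(\ell)}n$. Hence $W(n)=\max_{|k|\le n}|a_k|$ satisfies

$$W(n)\le\Big(1+\sum_{\ell\in\Sigma}|c_\ell|A^{j(\ell)}\Big)w(n)+\frac14\sum_{j\ge0}2^{-j(M+1)}W(2^jn).$$

The constant in brackets depends only on $E$, $A$ and $M$. Lemma 2.2 finishes the proof. ∎

### The torus attached to $\theta$

Let $\theta=1/\xi$ be a Pisot or Salem number of degree $D$, with other conjugates $\theta_2,\dots,\theta_D$. Put

$$v=(1,\theta,\dots,\theta^{D-1}),\qquad v_i=(1,\theta_i,\dots,\theta_i^{D-1}),\qquad H=\mathbb R^D\cap\operatorname{span}_{\mathbb C}(v_2,\dots,v_D).$$

The coordinates of $v$ are rationally independent. The span is invariant under complex conjugation, so Vandermonde's determinant gives $\mathbb R^D=\mathbb Rv\oplus H$. When $D=1$ we have $H=\{0\}$.

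Let $\mathbf n_j=(\operatorname{Tr}\theta^j,\dots,\operatorname{Tr}\theta^{j+D-1})\in\mathbb Z^D$ for $j\ge0$. Then

$$\theta^jv=\mathbf n_j+h_j,\qquad h_j=-\sum_{i\ge2}\theta_i^jv_i\in H.$$

The sequence $h_j$ is bounded, and it decays geometrically in the Pisot case. Let $B_N$ be the closed ball in $H$ with centre $0$ and radius $3\sum_{j=0}^N|h_j|$. Put

$$\Lambda_N=\Big\{(\theta-1)\sum_{j=0}^{N-1}\epsilon_j\theta^j:\epsilon_j\in\{0,1\}\Big\},\qquad\text{so that}\qquad\theta^NC_\xi=\Lambda_N+C_\xi.$$

For $\lambda\in\Lambda_N$ we have $\lambda v\in\mathbb Z^D+\frac23B_N$. Since $h_N\in\frac13B_N$ and $C_\xi\subset[0,1]$, it follows that

$$\lambda v\in\mathbb Z^D+B_N\qquad\big(\lambda\in\Lambda_N\cup(\Lambda_N-\theta^N)\big),\tag{4.1}$$

$$x\mathbf n_N=\theta^Nxv-xh_N\in\mathbb Z^D+C_\xi v+B_N\qquad(x\in C_\xi).\tag{4.2}$$

*Proof of Theorem B(a).* If $\theta$ is a Pisot number, all the $B_N$ lie in one closed ball $B\subset H$. The compact set $C_\xi v+B$ has measure zero, because $C_\xi$ does. Its image $K$ in $\mathbb R^D/\mathbb Z^D$ is therefore a proper closed subset. By (4.2), $E_\xi$ satisfies the torus condition. Apply Theorem 4.1 to $a_k=x^*(T^kx)$ with $\|x\|=\|x^*\|=1$. ∎

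## 5. Salem numbers: logarithmic loss

*Proof of Theorem B(b).* Let $S$ be supported in $E_\xi$, with moments $a_k=O(k^s)$ as $k\to+\infty$. Choose $M$ with $a_k=O(|k|^M)$ as $|k|\to\infty$. Put

$$U(n)=1+n^{-s}\max_{|k|\le n}|a_k|.$$

Fix $\psi\in C^\infty(\mathbb R^D)$, supported in the unit ball, with $\hat\psi(0)=1$ and $|\hat\psi(\mathbf y)|\le Ce^{-\sqrt{|\mathbf y|}}$. A Gevrey bump function of order $3/2$ has this decay.

Put $r_N=N^{-D/(1-d)}$ and $R_N=N^4/r_N$. For large $n$, let $N$ be the least positive integer with $\theta^N\ge nR_N^D$. Write $r=r_N$ and $R=R_N$. Then $\theta^N\le\theta nR^D$ and $N\asymp\log n$. We record two facts, valid for large $n$.

First, $B_N$ has radius $O(N)$. By (4.2), the closed $r$-neighbourhood of $\pi_N(E_\xi)$ in $\mathbb R^D/\mathbb Z^D$ has measure at most $Cr^{1-d}N^{D-1}\le1/2$.

Second, for $\ell\ne0$ the number $\ell\cdot v$ is a nonzero algebraic integer. Its norm is a nonzero integer, so $|\ell\cdot v|\ge c|\ell|^{1-D}$. Hence

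$$|\ell\cdot\mathbf n_N|\ge c\theta^NR^{1-D}-CR\ge n\qquad(0<|\ell|\le R).\tag{5.1}$$

Let $\psi_r$ be the periodization of $r^{-D}\psi(\cdot/r)$, viewed on $\mathbb T^D$. Fix $-n\le k<0$. Applying $S$ in the variable $\zeta$, define

$$F(\mathbf z)=S\big(\zeta^k\psi_r(\pi_N(\zeta)\mathbf z^{-1})\big)=\sum_\ell\hat\psi(r\ell)\,a_{k+\ell\cdot\mathbf n_N}\,\mathbf z^{-\ell}.$$

By the first fact, $F$ vanishes on a set of measure at least $1/2$. The terms with $|\ell|>R$ have total modulus at most $Ce^{-N^2/2}\theta^{NM}r^{-M-D}$, which is at most $1$ for large $n$. The remaining terms have indices of modulus at most $n'=\lceil n+R|\mathbf n_N|\rceil$. By (5.1), those with $\ell\cdot\mathbf n_N>0$ have nonnegative indices.

Let $F_-$ be the sum of the terms with $|\ell|\le R$ and $\ell\cdot\mathbf n_N\le0$. We have shown that

$$|F_-|\le CR^D(n')^s\quad\text{on }\{F=0\},\qquad |F_-|\le CR^D(n')^sU(n')\quad\text{on }\mathbb T^D.$$

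By (5.1), for each $\mathbf z$ the function $\zeta\mapsto F_-(\mathbf z\,\pi_N(\zeta))$ is a polynomial in $\zeta$ with constant term $a_k$. Apply Jensen's inequality in $\zeta$ and integrate in $\mathbf z$. This gives $\log|a_k|\le\int_{\mathbb T^D}\log|F_-|$, and therefore

$$|a_k|^2\le CR^{2D}(n')^{2s}U(n').$$

Both $R$ and $n'/n$ are bounded by powers of $\log n$ that depend only on $\xi$. So there is $\kappa=\kappa(\xi,s)$ such that, for all $n\ge n_0(S)$,

$$U(n)^2\le(\log n)^\kappa U(n'),\qquad n\le n'\le n^{3/2}.$$

Iterate this $J$ times and use the polynomial growth of $U$. We get

$$\log U(n)\le\kappa\sum_{j<J}2^{-j-1}\log\big((3/2)^j\log n\big)+C(3/4)^J\log n.$$

Letting $J\to\infty$ gives $U(n)=O((\log n)^\kappa)$. ∎

## 6. Arbitrary ratios

Call $E\subset\mathbb T$ *porous* if there is $\eta>0$ such that every arc $I$ contains an arc of length $\eta|I|$ disjoint from $E$. On such sets there is no loss in quadratic mean. The proof combines Lemma 2.2 with the harmonic measure argument used for the Logvinenko–Sereda theorem (see [HJ]).

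**Proposition 6.1.** *Let $E$ be closed and porous, and let $\sigma>0$. There is $C=C(E,\sigma)$ such that the moments of every distribution supported in $E$ satisfy*

$$\sum_{k=1}^n|a_{-k}|^2\le C\sum_{k\ge0}|a_k|^2(1+k/n)^{-\sigma}\qquad(n\ge1).$$

*Proof.* Denote the sum on the left by $W(n)$ and the sum on the right by $V(n)$. We may assume that $V$ is finite. Clearly $V(2n)\le2^\sigma V(n)$.

Let $\psi\ge0$ be smooth and even, supported in $[-1,1]$, with integral $1$. The function $\Psi(\tau)=\int\psi(x)e^{i\tau x}dx$ decreases rapidly, and $\Psi\ge1/2$ on $[-1,1]$. The mollification

$$f_N(\zeta)=\sum_k\Psi(k/N)a_k\zeta^{-k}\tag{6.1}$$

is smooth and vanishes on $G_N=\mathbb T\setminus E(1/N)$.

There are an integer $L\ge1$ and a constant $c_1>0$ such that

$$P[1_{G_{Ln}}](z)\ge c_1\qquad(|z|=e^{-1/n},\ n\ge1).$$

Indeed, the arc of length $1/n$ centred at $z/|z|$ contains an arc of length $\eta/n$ disjoint from $E$. The middle half of the latter lies in $G_{Ln}$ if $L$ is large. On it the Poisson kernel is at least a constant times $n$.

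Write $f_{Ln}=h+g$, where $h(\zeta)=\sum_{k\ge1}\Psi(k/(Ln))a_{-k}\zeta^k$. Then $|h|=|g|$ on $G_{Ln}$. For $A\ge1$, let $\beta=A$ on $G_{Ln}$ and $\beta=1$ elsewhere on $\mathbb T$. Subharmonicity of $\log|h|$ and Jensen's inequality give, for $|z|=e^{-1/n}$,

$$|h(z)|^2\le\exp\big(P[\log(\beta|h|^2)](z)-P[\log\beta](z)\big)\le A^{-c_1}P[\beta|h|^2](z).$$

Averaging over this circle, we obtain

$$\frac{W(n)}{4e^2}\le A^{1-c_1}\|g\|_2^2+A^{-c_1}\|h\|_2^2.$$

The rapid decay of $\Psi$ gives $\|g\|_2^2\le CV(n)$. It also gives, for every $M$,

$$\|h\|_2^2\le C'_M\sum_{j\ge0}2^{-j(M+1)}W(2^jn).$$

Choosing $A$ large in terms of $M$ yields (2.1), and Lemma 2.2 applies. ∎

**Corollary 6.2.** *Let $E$ be closed and porous, with $m(E(t))\le Ct^{1-d'}$. If the moments of a distribution supported in $E$ satisfy $a_n=O(n^s)$ as $n\to+\infty$, then $a_{-n}=O(n^{s+d'/2})$.*

*Proof.* Proposition 6.1 with $\sigma=2s+2$ gives $\sum_{|k|\le n}|a_k|^2=O(n^{2s+1})$. So the function in (6.1) satisfies $\|f_n\|_2=O(n^{s+1/2})$. Therefore

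$$|a_{-n}|\le2\|f_n\|_1\le2\,m(E(1/n))^{1/2}\|f_n\|_2=O(n^{s+d'/2}).\qquad∎$$

*Proof of Theorem B(c).* Let $a_k=x^*(T^kx)$ be the moments of $S$. The $p$-fold convolution of $S$ has moments $a_k^p$. It is supported in the image $E'$, under $x\mapsto e^{2\pi ix}$, of

$$C'=\Big\{(\theta-1)\sum_{j\ge1}\epsilon_j\theta^{-j}:\epsilon_j\in\{0,\dots,p\}\Big\}\subset[0,p].$$

This is the self-similar set generated by the maps $x\mapsto(x+(\theta-1)i)/\theta$, $0\le i\le p$. Since $p<\theta-1$, these maps send $[0,p]$ to disjoint intervals. Hence $C'$ is porous. So is $E'$, which is a finite union of porous sets.

Covering $C'$ by $(p+1)^N$ intervals of length $p\theta^{-N}$ gives $m(E'(t))\le Ct^{1-d'}$, with $d'=\log(p+1)/\log\theta$. By Corollary 6.2, $|a_{-n}|^p=O(n^{ps+d'/2})$. Take $p$-th roots. ∎

*Proof of Theorem B(d).* The set $E_\xi$ is porous. Apply Proposition 6.1, with $\sigma=2s+2$, to $a_k=\langle T^kx,e\rangle$, and sum over $e$ in an orthonormal basis. This gives

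$$\sum_{k=1}^{2n}\|T^{-k}x\|^2\le Cn^{2s+1}\|x\|^2.$$

So $\|T^{-k}x\|\le Cn^s\|x\|$ for some $k\in(n,2n]$. For this $k$,

$$\|T^{-n}x\|\le\|T^{k-n}\|\,\|T^{-k}x\|\le Cn^{2s}\|x\|.$$

The last assertion follows from Sz.-Nagy's theorem that a Hilbert space operator with $\sup_{k\in\mathbb Z}\|T^k\|<\infty$ is similar to a unitary operator. ∎

## 7. Counterexamples

Put $t_j=(\theta-1)\theta^{-j}$. Let $\epsilon_j$ be independent random variables, uniform on $\{0,1\}$, and put $X=\sum_{j\ge1}\epsilon_jt_j$. Let $\mu$ be the law of $e^{2\pi iX}$, which is the Cantor measure on $E_\xi$.

*Proof of Theorem C(a).* We have $\mu(I)\le C|I|^d$ for all arcs $I$. Hence $P[\mu](z)\le C(1-|z|)^{d-1}$. For $0<\eta\le1/2$, consider the singular inner function

$$\Theta(z)=\exp\Big(-\eta^{2-d}\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big).$$

Let $T$ be the compression of multiplication by $z$ to $H^2\ominus\Theta H^2$. We use the following standard facts [Ni]: $\sigma(T)=\operatorname{supp}\mu=E_\xi$; the operator $T$ has a contractive $H^\infty$ functional calculus; and $f(T)=0$ if and only if $f\in\Theta H^\infty$.

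Let $p_n$ be the Taylor polynomial of $1/\Theta$ of degree $n-1$. Then $F_n=(1-\Theta p_n)/z^n$ belongs to $H^\infty$, and $F_n(T)=T^{-n}$. Apply Cauchy's estimates on the circle of radius $r=1-\eta n^{b-1}$. Since $(1-b)(1-d)=b$, we get

$$\|T^{-n}\|\le1+\|p_n\|_\infty\le1+nr^{-n}\exp\big(C\eta^{2-d}(1-r)^{d-1}\big)\le1+ne^{C'\eta n^b},$$

with $C'$ independent of $\eta$. For small $\eta$ this is $O(e^{\varepsilon n^b})$.

Since $\log\operatorname{dist}(\cdot,E_\xi)\in L^1(m)$, there is an outer function $f_0$, smooth on $\overline{\mathbb D}$, which vanishes on $E_\xi$ together with all its derivatives [TW]. Because $f_0$ is outer,

$$f_0(T)\ne0.\tag{7.1}$$

A distribution annihilates every smooth function that vanishes to infinite order on its support. So, by Lemma 2.1 and (7.1), $\|T^{-n}\|$ is not polynomially bounded. Theorem 3.1 and Lemma 2.3 now give $\liminf n^{-b}\log\|T^{-n}\|>0$. ∎

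*Proof of Theorem C(b).* Choose integers $n_1\ge2$ and $n_{j+1}\ge2n_j$ such that $u_n\ge j$ for $n\ge n_j$. For $x\ge0$ put

$$\rho(x)=1+\sum_{j\ge1}\min(1,x/n_j).$$

Then $\rho$ increases to infinity, $\rho(x)\le1+x$, and $\rho(n)=O(u_n)$. Since $\rho-1$ is subadditive, the weight

$$\omega(k)=(1+|k|)^s\rho(\max(-k,0))$$

is submultiplicative.

Let $T$ be multiplication by $z$ on $A_\omega/I_\omega(E_\xi)$. Then $\|T^k\|\le\omega(k)$, which gives the two upper bounds. Since $C^\infty(\mathbb T)\subset A_\omega$, we have $\sigma(T)\subset E_\xi$. A complex measure $\nu$ on $E_\xi$, with moments $\nu_k$, defines a functional on the quotient. Hence

$$|\nu_{-n}|\le\|T^{-n}\|\,\sup_k\frac{|\nu_k|}{\omega(k)}.\tag{7.2}$$

Let $p=\lceil s\rceil$. Given $n\ge1$, let $J$ consist of the first $p$ indices $j$ with $nt_j\le1/2$. Since $nt_1>1/2$, we have $\theta^{-p}/2\le nt_j\le1/2$ for $j\in J$. Define $\nu$ by

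$$\int f\,d\nu=\mathbb E\Big[f(e^{2\pi iX})\prod_{j\in J}(-1)^{\epsilon_j}\prod_{j\notin J}e^{2\pi in\epsilon_jt_j}\Big].$$

By independence,

$$|\nu_k|=\prod_{j\in J}|\sin\pi kt_j|\ \prod_{j\notin J}|\cos\pi(k+n)t_j|.$$

Thus $|\nu_{-n}|$ is bounded below by a positive constant independent of $n$. The first product is at most

$$\min(1,2|k|/n)^p\le(2/n)^s(1+|k|)^s.$$

Since $|\cos x|\le\exp(-\frac12\sin^2x)$, the second product is at most $\min\{1,e^{(p-\Sigma(k+n))/2}\}$, where

$$\Sigma(\tau)=\sum_{j\ge1}\sin^2\pi\tau t_j.$$

Pisot's theorem [Sa, Ch. I] says that if $\sum_{i\ge0}\sin^2\pi\lambda\theta^i<\infty$ for some $\lambda\ge1$, then $\theta$ is a Pisot number. So here this series diverges for every $\lambda\in[1,\theta]$. Its partial sums are continuous in $\lambda$ and nondecreasing, so by compactness they tend to infinity uniformly. Writing $(\theta-1)\tau=\lambda\theta^N$ with $\lambda\in[1,\theta]$, we conclude that $\Sigma(\tau)\to\infty$ as $\tau\to+\infty$.

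Treating $k\ge-n/2$ and $k<-n/2$ separately, we find

$$\sup_k\frac{|\nu_k|}{\omega(k)}\le\Big(\frac2n\Big)^s\max\Big\{\sup_{\tau\ge n/2}e^{(p-\Sigma(\tau))/2},\ \frac1{\rho(n/2)}\Big\}=o(n^{-s}).$$

By (7.2), $\|T^{-n}\|/n^s\to\infty$. ∎

## 8. Spectral synthesis

The case $s=0$ of the next result is Meyer's theorem [Me]. We follow the scheme of Herz and Meyer, in which a function is replaced by an interpolant built from its values on the Cantor set. Here the interpolant is made of Taylor polynomials, glued by a partition of unity on the torus of §4.

**Theorem 8.1.** *Let $\theta$ be a Pisot number and let $s\ge0$. Let $S$ be a distribution supported in $E_\xi$, with moments $a_k=O((1+|k|)^s)$. If $\sum|\hat f(k)|(1+|k|)^s<\infty$ and $f=0$ on $E_\xi$, then $\sum\hat f(k)a_k=0$.*

*Proof.* Put $p=\lfloor s\rfloor$, $e_t(x)=e^{2\pi itx}$ and $Y=C_\xi\cup(C_\xi-1)$.

*Step 1: passing to the line.* Since $-1\notin E_\xi$, the chart $x\mapsto e^{2\pi ix}$ on $(-\frac12,\frac12)$ turns $S$ into a compactly supported distribution $\tilde S$ on $\mathbb R$. It is supported in $Y$, and $\tilde S(e_k)=a_k$ for $k\in\mathbb Z$. Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near the support. Expanding $\chi e_t$ in a Fourier series gives

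$$|\tilde S(e_t)|=\Big|\sum_k\hat\chi(k-t)a_k\Big|\le C(1+|t|)^s\qquad(t\in\mathbb R).\tag{8.1}$$

The function $g_0(x)=f(e^{2\pi ix})$ is of class $C^p$, and its Fourier series converges in $C^p$. It vanishes on the perfect set $Y$. Hence so do its derivatives of order at most $p$.

*Step 2: an interpolation operator.* We use the notation of §4, and put $Z=C_\xi v+B$. For $\mathbf y\in\mathbb R^D$, let $\mathbf y'$ be the real number with $\mathbf y-\mathbf y'v\in H$. The map $\mathbf y\mapsto\mathbf y'$ is linear.

The set $Z$ is compact. So each $\mathbf c\in\mathbb R^D$ is the centre of an open ball $U_{\mathbf c}$, of radius less than $1/2$, such that for all $\mathbf m\in\mathbb Z^D$,

$$(U_{\mathbf c}+\mathbf m)\cap Z\ne\emptyset\quad\Longrightarrow\quad\mathbf c+\mathbf m\in Z.\tag{8.2}$$

By compactness of the torus, there are finitely many points $\mathbf c_r$ and functions $\psi_r\in C_c^\infty(U_{\mathbf c_r})$ with

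$$\sum_r\sum_{\mathbf m\in\mathbb Z^D}\psi_r(\cdot-\mathbf m)=1.$$

For $g\in C^p(\mathbb R)$, let $\mathcal T_ag$ be its Taylor polynomial of degree $p$ at $a$. Define

$$(\mathcal Lg)(y)=\sum_r\sum_{\mathbf m\in\mathbb Z^D}\psi_r(yv-\mathbf m)\,\big(\mathcal T_{(\mathbf c_r+\mathbf m)'}\,g\big)(y).$$

The sum is locally finite, so $\mathcal L$ is continuous from $C^p(\mathbb R)$ to $C^\infty(\mathbb R)$.

We claim that for every $N$,

$$y\in\theta^NY,\quad yv-\mathbf m\in U_{\mathbf c_r}\quad\Longrightarrow\quad(\mathbf c_r+\mathbf m)'\in\theta^NY.\tag{8.3}$$

Write $y=\lambda+x$, with $x\in C_\xi$ and $\lambda\in\Lambda_N\cup(\Lambda_N-\theta^N)$. By (4.1), there is $\mathbf m_0\in\mathbb Z^D$ with $\lambda v-\mathbf m_0\in B$. Then $\mathbf m_0'=\lambda$ and $yv-\mathbf m_0\in Z$. So $U_{\mathbf c_r}+\mathbf m-\mathbf m_0$ meets $Z$. By (8.2), $\mathbf c_r+\mathbf m-\mathbf m_0\in Z$. Hence $(\mathbf c_r+\mathbf m)'\in\lambda+C_\xi\subset\theta^NY$, which proves (8.3).

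Suppose that $g$ and its derivatives of order at most $p$ vanish on $\theta^NY$, and let $y\in\theta^NY$. By (8.3), each term of $\mathcal Lg$ either is identically zero or has a cutoff that vanishes near $y$. Thus $\mathcal Lg$ vanishes near $\theta^NY$.

Now define $(\mathcal L_Ng)(x)=\mathcal L[g(\theta^{-N}\cdot)](\theta^Nx)$. Then $\mathcal L_Ng_0$ vanishes near $Y$, and therefore

$$\sum_k\hat f(k)\,\tilde S(\mathcal L_Ne_k)=\tilde S(\mathcal L_Ng_0)=0.\tag{8.4}$$

*Step 3: the action on exponentials.* Put

$$q(x)=e^{-2\pi ix}\sum_{j=0}^p\frac{(2\pi ix)^j}{j!},\qquad\Phi_\tau(\mathbf y)=\sum_r\psi_r(\mathbf y)\,q\big(\tau(\mathbf y-\mathbf c_r)'\big).$$

We have $(\mathcal T_ae_\tau)(y)=e_\tau(y)q(\tau(y-a))$. By Poisson summation,

$$\mathcal Le_\tau(y)=e_\tau(y)\sum_{\mathbf m}\Phi_\tau(yv-\mathbf m)=\sum_{\ell\in\mathbb Z^D}\hat\Phi_\tau(\ell)\,e_{\tau+\ell\cdot v}(y),$$

with convergence in $C^\infty(\mathbb R)$. Hence, with $\tau=k\theta^{-N}$,

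$$\tilde S(\mathcal L_Ne_k)=\sum_\ell\hat\Phi_\tau(\ell)\,\tilde S\big(e_{\theta^N(\tau+\ell\cdot v)}\big).\tag{8.5}$$

By (8.1), the last factor has modulus at most $C\theta^{Ns}(1+|\tau+\ell\cdot v|)^s$. All the functions $\Phi_\tau$ are supported in one compact set.

Suppose first that $|\tau|\le1$. The entire function $q-1$ vanishes to order $p+1$ at $0$. So $\Phi_\tau-\Phi_0$ and each of its derivatives are $O(|\tau|^{p+1})$. For every $M$ this gives

$$|\hat\Phi_\tau(\ell)-\hat\Phi_0(\ell)|\le C_M|\tau|^{p+1}(1+|\ell|)^{-M}.$$

By the partition of unity, $\hat\Phi_0(0)=1$ and $\hat\Phi_0(\ell)=0$ for $\ell\in\mathbb Z^D\setminus\{0\}$. So (8.5) yields

$$|\tilde S(\mathcal L_Ne_k)-a_k|\le C\theta^{Ns}|\tau|^{p+1}\le C(1+|k|)^s|\tau|^{p+1-s}.\tag{8.6}$$

Suppose next that $|\tau|\ge1$. Choose $v^*\in\mathbb R^D$ with $\mathbf y'=\mathbf y\cdot v^*$ for all $\mathbf y$. Then $v\cdot v^*=1$. The function $e^{2\pi i\tau v^*\cdot\mathbf y}\Phi_\tau(\mathbf y)$ and each of its derivatives are $O(|\tau|^p)$. Hence

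$$|\hat\Phi_\tau(\ell)|\le C_M|\tau|^p(1+|\ell+\tau v^*|)^{-M}.$$

Since $\tau+\ell\cdot v=(\ell+\tau v^*)\cdot v$, taking $M>s+D$ in (8.5) gives

$$|\tilde S(\mathcal L_Ne_k)|\le C\theta^{Ns}|\tau|^p\le C|k|^s.\tag{8.7}$$

*Step 4.* Recall that $p+1>s$. By (8.6) and (8.7), $|\tilde S(\mathcal L_Ne_k)|\le C(1+|k|)^s$ for all $N$ and $k$. By (8.6), $\tilde S(\mathcal L_Ne_k)\to a_k$ as $N\to\infty$ for each fixed $k$. Dominated convergence in (8.4) gives $\sum\hat f(k)a_k=0$. ∎

*Proof of Theorem D.* (a) A gauge is $O(n^c)$ with $c<1$. So $\sum\log\omega(k)/(1+k^2)<\infty$, and $A_\omega$ is a regular Banach algebra with character space $\mathbb T$. Therefore multiplication by $z$ on $A_\omega/J_\omega(E_\xi)$ is an operator $T$ with spectrum $E_\xi$ and $\|T^k\|\le\omega(k)$. By Theorem B(a), $\|T^k\|=O((1+|k|)^s)$ on $\mathbb Z$.

Let $f\in I_\omega(E_\xi)$. The lower bound on $\omega$ gives $\sum|\hat f(k)|(1+|k|)^s<\infty$. For every functional $x^*$ on the quotient, Lemma 2.1 and Theorem 8.1 give

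$$x^*([f])=\sum_k\hat f(k)\,x^*(T^k[1])=0.$$

Hence $f\in J_\omega(E_\xi)$.

(b) Take $T$ from the proof of Theorem C(a), with $\varepsilon$ so small that $\|T^k\|=O(\omega(k))$ on $\mathbb Z$. The map $f\mapsto f(T)$ is continuous on $A_\omega$, and it vanishes on $J_\omega(E_\xi)$ by Lemma 2.1. The outer function $f_0$ in (7.1) belongs to $I_\omega(E_\xi)$, and $f_0(T)\ne0$. So $f_0\notin J_\omega(E_\xi)$. ∎
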